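# A Short Proof of the Stabilization of Quasilinear Parabolic Equations by Cubic Boundary Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belhadjoudja, Maghenem, Witrant and Krstic showed that cubic boundary feedback stabilizes, with an explicit region of attraction, a class of quasilinear parabolic equations that blow up in open loop. We give a shorter proof of their theorem, built on two elementary inequalities. The first is a strict Lyapunov inequality, which yields the $L^2$, max-norm and $H^1$ estimates together. The second bounds the difference of two solutions, and yields uniqueness, positivity, and decay in $H^2$ and $\mathcal C^1$. Existence then needs no truncation and only the linear Schauder theory. The feedback and the region of attraction are unchanged. The proof also gives better decay rates under weaker hypotheses.

## 1. Introduction

A superlinear reaction can make solutions of a heat equation with insulated ends blow up from arbitrarily small initial data. For large data, control cannot in general prevent blow up [6]. One therefore looks for a feedback together with an explicit set of initial conditions that it stabilizes.

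Cubic boundary feedback was introduced by Krstic [9] for Burgers' equation and studied further by Balogh and Krstic [3]. Other boundary designs treat Volterra nonlinearities [12] and reactions that are dissipative for large states [7]. Belhadjoudja, Maghenem, Witrant and Krstic [1, Theorem 1] showed that cubic feedback handles state-dependent diffusion, polynomial convection and a destabilizing reaction at once; a preliminary version is [2]. Regions of attraction have since been estimated for related problems [4, 13], but we know of no other proof of the theorem of [1].

The proof in [1] first shows that an energy $E$ is nonincreasing. It then recovers the decay of the derivatives through a chain of exponentially weighted integral estimates. Well-posedness comes from truncating all the nonlinearities and applying a global existence theorem for quasilinear equations. Positivity comes from a separate, cited comparison principle.

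We shorten this argument in three ways.

1. We keep the dissipation $\|u_{xx}\|^2$, which [1] uses up when bounding $\dot E$. One integration by parts shows that $\|u\|\,\|u_{xx}\|$ dominates the gradient and boundary parts of $E$. This gives $\dot E\le-\sigma E$, and the weighted estimates become unnecessary.
2. We prove one estimate for the difference of two solutions and use it three times. Comparison with a solution having the same initial condition gives uniqueness. Comparison with zero gives positivity. Comparison with a time translate gives the decay of the higher norms.
3. The higher-norm bound allows any local solution to be continued. Neither the truncated system nor the quasilinear existence theory is needed.

The functionals $V,H,E$ and the basic computation of their derivatives are taken from [1], which builds on [9]. The other devices are classical. Testing with a positive part is Stampacchia's method; see [8] for its use with monotone boundary conditions. Comparison with time translates, and bounding a convex energy by its gradient, are standard for monotone evolution equations [5]. Averaging over the initial time is the idea of the uniform Gronwall lemma [11], and local existence by freezing coefficients goes back at least to [10]. Our contribution is the way these are combined. The only nonelementary results we quote are Schauder's fixed point theorem and the solvability of the linear Neumann problem.

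Sections 2 and 3 state the problem and the theorem, and Section 4 gives the proof. Appendix A states the quoted results, and Appendix B proves the two inequalities.

*Notation.* We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2$ and max norms on $[0,1]$, and set $\|u\|_{H^1}^2:=\|u\|^2+\|u_x\|^2$ and $\|u\|_{H^2}^2:=\|u\|_{H^1}^2+\|u_{xx}\|^2$. The index $l$ ranges over $\{0,1\}$, and $u(l)$ is the value at $x=l$. We let $s^+:=\max\{s,0\}$ and $Q_\tau:=[0,1]\times[0,\tau]$.

For $\theta\in(0,1)$, $\mathcal C^\theta$ is the Hölder space for the Euclidean distance, with seminorm $[\cdot]_\theta$. The spaces $\mathcal H^{2+\theta}[0,1]$, $\mathcal H^{\theta,\theta/2}(Q_\tau)$ and $\mathcal H^{2+\theta,1+\theta/2}(Q_\tau)$ are the usual ones [10]. The first consists of functions with second derivative in $\mathcal C^\theta$. The second has exponents $\theta$ in $x$ and $\theta/2$ in $t$. For $u$ in the third, $u,u_x,u_{xx},u_t$ lie in the second. The constant $C$ may change from line to line.

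## 2. Problem formulation

### 2.1 Class of systems

Fix $\beta\in(0,1)$, $p>1$ and a real polynomial $\gamma(s):=\sum_{i=1}^n\gamma_is^i$. The system $\Sigma$ is

$$u_t=\varepsilon(u)u_{xx}+\gamma(u)u_x+f(u),\tag{1}$$

$$u_x(0)=v_0(u(0)),\qquad u_x(1)=v_1(u(1)),\tag{2}$$

$$u(\cdot,0)=u_0\in\mathcal H^{2+\beta}[0,1].\tag{3}$$

In [1], $f(s)=s^p$, which needs a convention when $s<0$ and $p$ is not an integer. We allow any locally Lipschitz $f$ with $|f(s)|\le|s|^p$. This includes integer powers, $|s|^p$, $|s|^{p-1}s$ and $(s^+)^p$.

**Assumption 1.** The function $\varepsilon$ is differentiable and bounded below by a constant $\underline\varepsilon>0$. Moreover, $|\varepsilon'|\le\bar\varepsilon(s)$ on $[-s,s]$ for every $s\ge0$, where $\bar\varepsilon$ is continuous and nondecreasing.

In particular, $\varepsilon$ is locally Lipschitz.

**Definition 1.** A *solution* on $[0,T)$, $0<T\le\infty$, is a function that satisfies (1)–(3) and lies in $\mathcal H^{2+\beta,1+\beta/2}(Q_\tau)$ for each $\tau<T$. It is *complete* if $T=\infty$.

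A solution can exist only under the compatibility condition

$$u_0'(l)=v_l(u_0(l)),\qquad l=0,1.\tag{4}$$

### 2.2 Control objective

Given gains $\lambda_0,\lambda_1>0$ and $\mu\ge0$, define

$$V(u):=\tfrac12\|u\|^2,\qquad H(u):=\tfrac12\|u_x\|^2+\sum_l\Big(\frac{\lambda_l}2u(l)^2+\frac\mu4u(l)^4\Big).\tag{5}$$

Let $E:=V+H$ and $\kappa_0:=\sqrt{2E(u_0)}$. The four objectives of [1] are as follows. The constants $\omega,\sigma,\bar\zeta$ are specified in Theorem 1.

**Property 1 (Stability and convergence).** If $\kappa_0\le\sqrt{2\omega}$, then every complete solution obeys, for $t\ge0$,

$$\|u(\cdot,t)\|^2\le\|u_0\|^2e^{-\sigma t},\tag{6}$$

$$\|u(\cdot,t)\|_\infty^2\le2\kappa_0\|u_0\|e^{-\sigma t/2}+\|u_0\|^2e^{-\sigma t},\tag{7}$$

$$2H(u(\cdot,t))\le\bar\zeta\,e^{-\sigma t/3},\tag{8}$$

and

$$\lim_{t\to\infty}e^{\sigma t/4}\max\big\{\|u_{xx}\|^2,\ \|u_t\|^2,\ \|u_x\|_\infty^2\big\}=0.\tag{9}$$

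**Property 2 (Well-posedness).** If (4) holds, then $\Sigma$ has a complete solution, and every solution is a restriction of it.

**Property 3 (Positivity).** Every complete solution with $u_0\ge0$ is nonnegative.

**Property 4 (Invertibility).** Each $v_l:\mathbb R\to\mathbb R$ has an inverse $d_l$. Thus each condition in (2) is equivalent to $u(l)=d_l(u_x(l))$.

## 3. Main results

Choose $M,m_0,m_1>0$ and $k_0,k_1\ge0$. The feedback of [1] is

$$v_l:=(-1)^lg_l,\qquad g_l(s):=\lambda_ls+\mu s^3,\tag{10}$$

with

$$\lambda_l:=\frac{2(m_l+k_l)+|\gamma_1|}{2\underline\varepsilon},\qquad \mu:=\frac1{\underline\varepsilon}\Big(\frac{|\gamma_1|}2+\sum_{i=2}^n\frac{|\gamma_i|M^{i-2}}{i+2}\Big).$$

For $\omega>0$, we abbreviate

$$m:=m_0+m_1,\qquad R:=\sqrt{6\omega},\qquad B:=\Big(n\sum_{i=1}^n\gamma_i^2R^{2i}\Big)^{1/2}.$$

**Theorem 1.** *Let Assumption 1 hold, and let the feedback be (10).*

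- *Property 1 holds for every $\omega>0$ such that*

$$m>2R^{p-1},\tag{11}$$

$$\underline\varepsilon-2m\ge R\,\bar\varepsilon(R)+\frac{B^2}{2\underline\varepsilon},\tag{12}$$

$$\sum_{i=2}^n\frac{|\gamma_i|}{i+2}M^{i-2}\ge\sum_{i=2}^n\frac{|\gamma_i|}{i+2}R^{i-2},\tag{13}$$

  *with the constants*

$$\sigma:=m-2(\sqrt3\,\kappa_0)^{p-1}>0,\qquad\bar\zeta:=\kappa_0^2.\tag{14}$$

- *Property 2 holds if $\kappa_0\le\sqrt{2\omega}$ for such an $\omega$.*
- *Property 3 holds.*
- *Property 4 holds. If $\mu=0$, then $d_l(y)=(-1)^ly/\lambda_l$. If $\mu>0$, then $d_l(y)=\eta_++\eta_-$, where, with real cube roots,*

$$\eta_\pm:=\sqrt[3]{q\pm\sqrt{q^2+\frac{\lambda_l^3}{27\mu^3}}},\qquad q:=\frac{(-1)^ly}{2\mu}.\tag{15}$$

**Remark 1.** Theorem 1 contains [1, Theorem 1], up to the misprint described in Remark 2.

- The conditions on $\omega$ in [1] imply (11)–(13). There, (11) has the extra term $R^{2p-2}/\underline\varepsilon$ on the right, (12) is strict, and (13) is strict unless both sides vanish.
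- The rate $\sigma$ is the same. The constant $\bar\zeta$ of [1] is $\kappa_0^2$ plus terms that are nonnegative under its hypotheses, so (8) holds with that constant too.
- In [1], Property 2 requires $\varepsilon\in\mathcal C^2$, and Property 3 requires $\varepsilon'$ to be locally Hölder continuous. We use neither hypothesis.

In addition, the proof shows that $H$ and all the squared norms in (6)–(9) are $O(e^{-\sigma t})$.

**Remark 2.** The formula for $d_l$ printed in [1] is (15) with $q=(-1)^ly/(2\lambda_l)$. By the computation in Section 4.4, that choice gives $v_l(d_l(y))=(\mu/\lambda_l)y$. The denominator must therefore be $2\mu$.

**Remark 3.** The proof also completes two steps of [1]. There, the limit of $e^{\sigma t/4}\|u_{xx}\|^2$ is inferred from its integrability in time, which does not suffice by itself. Also, the existence argument there takes $s^p$ to be of class $\mathcal C^2$, which fails at $s=0$ when $p<2$.

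## 4. Proof of Theorem 1

We use two lemmas, both proved in Appendix B.

**Lemma 1.** *Assume (11)–(13). Let $0\le\rho\le R$ and $\sigma:=m-2\rho^{p-1}$. Along any solution, $V$ and $E$ are continuously differentiable. At every time at which $\|u\|_\infty\le\rho$,*

$$\dot V+\sigma V\le0,\qquad\dot E+\sigma E+\frac{\underline\varepsilon}4\|u_{xx}\|^2\le0.\tag{16}$$

**Lemma 2.** *Let $u,\tilde u$ be solutions, with possibly different initial conditions, such that $|u|,|\tilde u|\le N$ on $[0,1]\times[s,t]$. Let $z$ be either $(u-\tilde u)^+$ or $u-\tilde u$. Then*

$$\|z(\cdot,t)\|^2\le\|z(\cdot,s)\|^2\exp\Big(C\int_s^t\big(1+\|u\|_{H^2}^2+\|\tilde u\|_{H^2}^2\big)\,dt'\Big),\tag{17}$$

*where $C$ depends only on $N,\varepsilon,\gamma,f$.*

Since $f(0)=v_l(0)=0$, the zero function is a solution and may be used in Lemma 2.

### 4.1 Proof of Property 1 (Stability and convergence)

Let $u$ be a solution on $[0,T)$ with $\kappa_0\le\sqrt{2\omega}$. We allow $T<\infty$ for use in Section 4.2. If $\kappa_0=0$, then $u\equiv0$ by Lemma 2. So assume $\kappa_0>0$, and take $\rho:=\sqrt3\,\kappa_0\le R$ in Lemma 1.

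Agmon's inequality (A.1) gives $\|u\|_\infty^2\le4E$. Initially, $4E=2\kappa_0^2<\rho^2$. By (16), $E$ does not increase as long as $\|u\|_\infty\le\rho$, so there is no first time at which $\|u\|_\infty=\rho$. Hence $\|u\|_\infty<\rho$ and (16) hold on all of $[0,T)$, and

$$\|u\|^2\le\|u_0\|^2e^{-\sigma t},\qquad\|u\|_{H^1}^2\le2E\le\kappa_0^2e^{-\sigma t}.\tag{18}$$

This proves (6) and (8), and (A.1) then gives (7).

We turn to (9). The constants below may depend on $u_0$, but not on $s,t,h,T$. Equation (1) and the bound $|u|\le R$ give

$$\|u_t\|\le C\|u\|_{H^2},\qquad\|u\|_{H^2}\le C\big(\|u_t\|+\|u\|_{H^1}\big).\tag{19}$$

Integrating the second inequality in (16) gives

$$\int_s^T\|u\|_{H^2}^2\,dt\le CE(u(\cdot,s))\le Ce^{-\sigma s}.\tag{20}$$

Let $0\le s\le t<T$ with $t-s\le1$, and let $0<h<T-t$. Apply Lemma 2 to $u$ and $\tilde u:=u(\cdot,\cdot+h)$, with $N=R$. By (20), the exponential in (17) is bounded by a constant. Dividing by $h^2$ and letting $h\to0$, we get

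$$\|u_t(\cdot,t)\|^2\le C\|u_t(\cdot,s)\|^2.\tag{21}$$

For $t\le1$, take $s=0$. For $t>1$, average (21) over $s\in[t-1,t]$ and use (19) and (20). In both cases, $\|u_t(\cdot,t)\|^2\le Ce^{-\sigma t}$. Now (18), (19), and (A.1) applied to $u_x$ yield

$$\|u_t\|^2+\|u\|_{H^2}^2+\|u_x\|_\infty^2\le Ce^{-\sigma t}\qquad\text{on }[0,T).\tag{22}$$

For $T=\infty$, this proves (9). ∎

### 4.2 Proof of Property 2 (Well-posedness)

By Lemma 2, two solutions with the same initial condition agree wherever both are defined. It remains to construct a complete one.

Let $0<\theta\le\beta$, and let $\xi\in\mathcal C^{(1+\theta)/2}(Q_\tau)$ satisfy $\xi(\cdot,0)=u_0$. Consider the linear problem

$$U_t=\varepsilon(\xi)U_{xx}+\gamma(\xi)U_x+f(\xi),\qquad U_x(l)=v_l(\xi(l)),\qquad U(\cdot,0)=u_0.\tag{23}$$

The functions $\varepsilon,\gamma,f,v_l$ are locally Lipschitz, $\mathcal C^{(1+\theta)/2}\subset\mathcal H^{\theta,\theta/2}$, and (4) holds. So Lemma 4 gives a unique solution $S\xi\in\mathcal H^{2+\theta,1+\theta/2}(Q_\tau)$. In particular, $S\xi$ is Lipschitz on $Q_\tau$.

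*Local existence.* Take $\theta=\beta$ and $\alpha:=(1+\beta)/2$. The set

$$K:=\{\xi\in\mathcal C(Q_1):\ \xi(\cdot,0)=u_0,\ [\xi-u_0]_\alpha\le1\}$$

is nonempty, convex and compact in $\mathcal C(Q_1)$. By Lemma 4, $S(K)$ is bounded in $\mathcal H^{2+\beta,1+\beta/2}(Q_1)$. If $\xi_j\to\xi$ in $K$, the Arzelà–Ascoli theorem lets us pass to the limit in (23) along subsequences, and uniqueness identifies each limit as $S\xi$. Thus $S:K\to\mathcal C(Q_1)$ is continuous.

The functions $S\xi-u_0$, $\xi\in K$, vanish at $t=0$ and share a Lipschitz constant $L$. For $0<\tau\le1$, put

$$(S_\tau\xi)(x,t):=(S\xi)(x,\min\{t,\tau\}).$$

Then $S_\tau\xi-u_0$ is $L$-Lipschitz and bounded by $L\tau$, so $[S_\tau\xi-u_0]_\alpha\le L(2\tau)^{1-\alpha}$. For small $\tau$, therefore, $S_\tau$ maps $K$ into itself. By Lemma 5 it has a fixed point, which solves $\Sigma$ on $Q_\tau$. This step does not require $u_0$ to be small.

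*Completeness.* By uniqueness, there is a maximal solution $u$, defined on some $[0,T)$. Suppose that $T<\infty$. By (22), $\|u_t\|$ and $\|u_x\|_\infty$ are bounded, as is $\|u\|_\infty$. Hence $w:=u(\cdot,t)-u(\cdot,s)$ satisfies

$$\|w\|_\infty^3\le\int_0^1\big(|w|^3+3w^2|w_x|\big)\,dx\le C\|w\|^2\le C|t-s|^2.$$

Since $u$ is also uniformly Lipschitz in $x$, it extends to an element of $\mathcal C^{2/3}(Q_T)$.

We can therefore form $Su$ on $Q_T$ with $\theta=\min\{\beta,1/3\}$. Uniqueness for (23) on each $Q_\tau$, $\tau<T$, gives $u=Su$. So $u$ is Lipschitz on $Q_T$, and the same argument with $\theta=\beta$ gives $u\in\mathcal H^{2+\beta,1+\beta/2}(Q_T)$.

Thus $u(\cdot,T)$ lies in $\mathcal H^{2+\beta}[0,1]$ and satisfies (4), so a local solution starts from it. At time $T$ the two pieces have the same $u,u_x,u_{xx}$ and, by (1), the same $u_t$. They join into a solution on a longer interval, which contradicts maximality. ∎

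### 4.3 Proof of Property 3 (Positivity)

Apply Lemma 2 on $[0,t]$ to the pair $(0,u)$, with $N=\max_{Q_t}|u|$. The function $z=(-u)^+$ vanishes at time $0$, so it vanishes at time $t$. ∎

### 4.4 Proof of Property 4 (Invertibility)

Each $g_l$ is an increasing bijection of $\mathbb R$, so $v_l$ is invertible. The formula for $\mu=0$ is immediate. For $\mu>0$, we have $\eta_+^3+\eta_-^3=2q$ and $3\eta_+\eta_-=-\lambda_l/\mu$. Hence $d:=\eta_++\eta_-$ satisfies $d^3=2q-(\lambda_l/\mu)d$, which is Cardano's identity. It follows that $v_l(d)=(-1)^l\,2\mu q=y$. ∎

## 5. Conclusion

The theorem of [1] follows from two facts about the closed loop. The energy $E$ is a strict Lyapunov functional on the stated region of attraction. The feedback is monotone, so the boundary terms have a favorable sign when two solutions are compared. The second fact does not use the cubic form of $g_l$, and Lemma 2 holds for any nondecreasing $g_l$. As in [1], the argument depends on Agmon's inequality and is limited to one space dimension.

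## Appendix A. Useful results

**Lemma 3 (Agmon and Poincaré inequalities).** *For Lipschitz $\phi:[0,1]\to\mathbb R$,*

$$\|\phi\|_\infty^2\le\|\phi\|^2+2\|\phi\|\|\phi'\|\le\big(\|\phi\|+\|\phi'\|\big)^2\le2\|\phi\|_{H^1}^2,\tag{A.1}$$

$$\tfrac23\|\phi\|^2\le\phi(l)^2+2\|\phi'\|^2.\tag{A.2}$$

*Proof.* For (A.1), use $\max\phi^2\le\min\phi^2+\int_0^1|(\phi^2)'|\,dx$. For (A.2), use $\|\phi\|\le|\phi(l)|+\|\phi'\|$ and $(a+b)^2\le\frac32(a^2+2b^2)$. ∎

**Lemma 4 (Linear Neumann problem [10, Chapter IV, Theorem 5.3]).** *Let $\theta\in(0,1)$ and $0<\tau<\infty$. Let $a,b,c\in\mathcal H^{\theta,\theta/2}(Q_\tau)$ with $a\ge\underline\varepsilon>0$. Let $\psi_l\in\mathcal C^{(1+\theta)/2}[0,\tau]$ and $\phi\in\mathcal H^{2+\theta}[0,1]$ satisfy $\phi'(l)=\psi_l(0)$. Then*

$$U_t=aU_{xx}+bU_x+c,\qquad U_x(l,\cdot)=\psi_l,\qquad U(\cdot,0)=\phi$$

*has exactly one solution in $\mathcal H^{2+\theta,1+\theta/2}(Q_\tau)$. Its norm is bounded in terms of $\theta,\tau,\underline\varepsilon$ and an upper bound for the norms of $a,b,c,\psi_l,\phi$ in the stated spaces.*

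**Lemma 5 (Schauder's fixed point theorem).** *A continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.*

## Appendix B. Proof of lemmas

### B.1 Proof of Lemma 1

Note that $\sigma>0$ by (11), and that $\rho^{p-1}+\sigma/2=m/2$.

*The functional $V$.* Let $G(s):=\sum_{i=1}^n\gamma_is^{i+2}/(i+2)$. Multiplying (1) by $u$ and integrating by parts gives

$$\begin{aligned}\dot V={}&-\int_0^1\big(\varepsilon(u)+u\varepsilon'(u)\big)u_x^2\,dx+\int_0^1uf(u)\,dx\\&-\sum_l\varepsilon(u(l))\,u(l)\,g_l(u(l))+G(u(1))-G(u(0)).\end{aligned}$$

For $|s|\le R$, the bound $|s|^3\le(s^2+s^4)/2$, condition (13) and the definition of the gains give

$$|G(s)|\le\frac{|\gamma_1|}2s^2+\underline\varepsilon\mu s^4\le\underline\varepsilon\,s\,g_l(s)-m_ls^2.$$

So the boundary terms add up to at most $-\sum_lm_lu(l)^2$. By (12),

$$\varepsilon(u)+u\varepsilon'(u)\ge\underline\varepsilon-R\bar\varepsilon(R)\ge2m+\frac{B^2}{2\underline\varepsilon}.$$

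By (A.2), $\sum_lm_lu(l)^2+2m\|u_x\|^2\ge\frac{2m}3\|u\|^2$. Finally, $\int_0^1uf(u)\,dx+\sigma V\le\frac m2\|u\|^2$. Together, these give

$$\dot V+\sigma V\le-\frac{B^2}{2\underline\varepsilon}\|u_x\|^2-\frac m6\|u\|^2.\tag{B.1}$$

This proves the first inequality in (16).

*The functional $H$.* For $\phi:=u(\cdot,t)$ and $\psi:=u(\cdot,s)$, integration by parts gives

$$\|\phi'\|^2-\|\psi'\|^2=\big[(\phi'+\psi')(\phi-\psi)\big]_0^1-\int_0^1(\phi''+\psi'')(\phi-\psi)\,dx.$$

Divide by $2(t-s)$ and let $s\to t$. This uses only the continuity of $u_x,u_{xx},u_t$. The boundary term tends to $-\sum_lg_l(u(l))u_t(l)$, which cancels the derivative of the sum in (5). Thus

$$\dot H=-\int_0^1u_{xx}u_t\,dx.\tag{B.2}$$

The boundary conditions also give the key bound

$$2H\le\|u_x\|^2+\sum_lu(l)g_l(u(l))=-\int_0^1uu_{xx}\,dx\le\|u\|\,\|u_{xx}\|.\tag{B.3}$$

We have $|f(u)|\le\rho^{p-1}|u|$ and, by the Cauchy–Schwarz inequality, $|\gamma(u)|\le B$. Insert (1) into (B.2), then use (B.3) and Young's inequality:

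$$\begin{aligned}\dot H+\sigma H&\le-\underline\varepsilon\|u_{xx}\|^2+B\|u_x\|\|u_{xx}\|+\frac m2\|u\|\|u_{xx}\|\\&\le-\Big(\frac{\underline\varepsilon}2-\frac{3m}8\Big)\|u_{xx}\|^2+\frac{B^2}{2\underline\varepsilon}\|u_x\|^2+\frac m6\|u\|^2.\end{aligned}$$

By (12), $m\le\underline\varepsilon/2$, so the factor in parentheses is at least $\underline\varepsilon/4$. Adding (B.1) gives the second inequality in (16). ∎

### B.2 Proof of Lemma 2

It suffices to treat $z=w^+$, where $w:=u-\tilde u$. The other case follows by exchanging $u$ and $\tilde u$ and adding the two estimates.

Subtracting the equations gives $w_t=\varepsilon(u)w_{xx}+\gamma(u)w_x+F$, where

$$F:=\big(\varepsilon(u)-\varepsilon(\tilde u)\big)\tilde u_{xx}+\big(\gamma(u)-\gamma(\tilde u)\big)\tilde u_x+f(u)-f(\tilde u).$$

The Lipschitz bounds on $[-N,N]$ give $|F|\le C(1+|\tilde u_x|+|\tilde u_{xx}|)|w|$.

The function $z$ is Lipschitz, with $z_x=w_x\mathbf 1_{\{w>0\}}$ almost everywhere, and $z^2$ is continuously differentiable in $t$. Multiplying the equation for $w$ by $z$ and integrating by parts gives

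$$\begin{aligned}\frac12\frac d{dt}\|z\|^2={}&-\sum_l\varepsilon(u(l))\,z(l)\big(g_l(u(l))-g_l(\tilde u(l))\big)-\int_0^1\varepsilon(u)z_x^2\,dx\\&+\int_0^1\big(\gamma(u)-\varepsilon'(u)u_x\big)zz_x\,dx+\int_0^1Fz\,dx.\end{aligned}$$

The boundary contribution is nonpositive because $g_l$ is increasing. Let $A:=1+\|u\|_{H^2}+\|\tilde u\|_{H^2}$. By (A.1),

$$|\gamma(u)-\varepsilon'(u)u_x|\le CA,\qquad\int_0^1Fz\,dx\le CA\|z\|\|z\|_\infty\le CA\|z\|\big(\|z\|+\|z_x\|\big).$$

Therefore, by Young's inequality,

$$\frac12\frac d{dt}\|z\|^2\le-\underline\varepsilon\|z_x\|^2+CA\|z\|\big(\|z\|+\|z_x\|\big)\le CA^2\|z\|^2.$$

Gronwall's inequality gives (17). ∎
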